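# Locally moving groups and deformations of their actions on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brum, Matte Bon, Rivas, and Triestino proved that the standard action of a locally moving group on the line is locally rigid, under a finite generation condition satisfied by Thompson's group $F$. We prove rigidity results for all faithful minimal actions of such groups. Every continuous path of faithful minimal actions stays in one conjugacy class. If the groups of germs at infinity have no non-abelian free subgroup, the moduli space of these actions is moreover totally disconnected, while in general it can contain a continuum. We also weaken the hypothesis for local rigidity of the standard action, and show that $F$ has infinitely many other locally rigid actions. This answers two questions of those authors on the moduli space of $F$.

## 1. Introduction

A group of homeomorphisms of the line usually has many other actions on the line. One would like to know which of them are isolated, and which can be deformed into one another. We study these questions for locally moving groups.

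For $G\subseteq \mathrm{Homeo}_0(\mathbb R)$ and an open interval $J$, let $G_J$ be the subgroup of elements supported in $J$.

**Definition 1.1.** The group $G$ is *locally moving* if no $G_J$ has a fixed point in $J$.

The defining action of $G$ is called *standard*. Let $G_+$ and $G_-$ be the subgroups of elements that are trivial near $+\infty$ and near $-\infty$, respectively. Put $G_c=G_+\cap G_-$ and $G_{\mathsf{frag}}=G_-G_+$, and call $G$ *fragmentable* if $G=G_{\mathsf{frag}}$.

An action is *irreducible* if it has no global fixed point. Spaces of actions carry the topology of pointwise convergence for the compact-open topology. An action is *locally rigid* if all nearby irreducible actions are positively semi-conjugate to it. We write $\mathcal M$ for the space of faithful minimal actions of $G$. Its quotient by positive conjugacy is the *moduli space* $\mathrm{Mod}(G)$.

The local rigidity theorem of Brum, Matte Bon, Rivas, and Triestino [BMRT, §16.2] concerns finitely generated locally moving groups satisfying the following condition.

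> $(\mathcal F)$ Some $G_{(-\infty,x)}$ lies in a finitely generated subgroup of $G_+$, and some $G_{(y,+\infty)}$ lies in a finitely generated subgroup of $G_-$.

For these groups, the standard action is locally rigid, $\mathrm{Mod}(G)$ is locally compact and metrizable, and $G_{\mathsf{frag}}$ is finitely generated. The authors single out the topology of $\mathrm{Mod}(G)$ as their main open problem. For Thompson's group $F$ this space is compact and uncountable. They ask whether it is totally disconnected, and whether it has isolated points besides the standard action and its reverse [BMRT, §16.3.1].

### 1.1. Deformations of faithful minimal actions

Our first result applies to all faithful minimal actions, under a hypothesis weaker than $(\mathcal F)$.

**Theorem A (Rigidity along paths).** *Let $G$ be locally moving, and assume that $G$ is fragmentable or that $G_{\mathsf{frag}}$ is finitely generated. Then every continuous path in $\mathcal M$ lies in a single positive conjugacy class. In particular, if $G$ is finitely generated and satisfies $(\mathcal F)$, then $\mathrm{Mod}(G)$ contains no arc.*

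Faithfulness is needed all along the path, since every faithful minimal action of $F$ can be deformed to a cyclic action [BMRT, §16.3.1]. The next result passes from paths to continua. Its first two assertions need no finite generation.

**Theorem B (Rigidity along continua).** *Let $G$ be locally moving. Assume that $G/G_c$ has no non-abelian free subgroup, or that $[G_c,G_c]$ is not bi-orderable. Then each point of $\mathcal M$ has a neighborhood in which every continuum lies in a single positive conjugacy class. Hence every path in $\mathcal M$ lies in a single class. If $G$ is finitely generated and satisfies $(\mathcal F)$, then $\mathrm{Mod}(G)$ is totally disconnected.*

The group $G/G_c$ embeds in the product of the groups of germs at $\pm\infty$. So Theorem B covers all locally moving groups of piecewise linear or piecewise projective homeomorphisms with finitely many breakpoints. Its extra assumption cannot be removed.

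**Theorem C (A continuum of actions).** *There is a finitely generated locally moving group $G$ satisfying $(\mathcal F)$ such that $\mathrm{Mod}(G)$ contains a non-degenerate continuum.*

By Theorem A, this continuum contains no arc.

### 1.2. Locally rigid actions

The same method gives local rigidity of the standard action under a weaker hypothesis. For an open interval $J$, let $N_J$ be the commutator subgroup of the group of elements of $G$ whose support is relatively compact in $J$.

**Theorem D (Local rigidity of the standard action).** *Let $G$ be finitely generated and locally moving. Assume that for some bounded open interval $J$, the group $N_J$ lies in a finitely generated subgroup of $G_+$, and also in a finitely generated subgroup of $G_-$. Then the positive semi-conjugacy class of the standard action is open in the space of irreducible actions.*

This covers every finitely generated $G$ with $G_c=[F,F]$. An example is the group of elements of $F$ with equal slopes at $0$ and $1$. It does not satisfy $(\mathcal F)$, because its fragmentable subgroup $[F,F]$ is not finitely generated.

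Finally, we answer both questions about $F$.

**Theorem E (The moduli space of $F$).** *The space $\mathrm{Mod}(F)$ is totally disconnected and has infinitely many isolated points. In particular, $F$ has infinitely many pairwise non-conjugate, locally rigid, faithful minimal actions.*

Rigidity along paths was studied by Mann and Wolff [MW] for surface groups acting on the circle. On the line, it was established in [BMRT2] for a different family of groups, built from subshifts. Brum, Gilabert Vio, and Matte Bon [BGM] have extended the Borel classifiability results of [BMRT] to all finitely generated groups of piecewise projective homeomorphisms. We are not aware of earlier answers to the two topological questions above.

### 1.3. How to read this paper

Section 3 shows that horseshoes of commuting subgroups cannot cross each other during a deformation. It also contains the proof of Theorem D. Section 4 treats actions in which $G_c$ has no horseshoe, and proves Theorems A and B. Sections 5 and 6 prove Theorems C and E. The questions that we leave open are stated at the end.

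## 2. Notation and general preliminaries

Throughout, $G\subseteq\mathrm{Homeo}_0(X)$ is locally moving, where $X=\mathbb R$ except in Section 6, and $N=N_X=[G_c,G_c]$. We write $g(x)$ for the standard action and $g.\xi$ for another action. The open set $\operatorname{supp}(g)\subset X$ always refers to the standard action. For subsets of a line, $A<B$ means that every point of $A$ is smaller than every point of $B$.

A *continuum* is a compact connected Hausdorff space. Each point of a non-degenerate continuum lies in arbitrarily small non-degenerate subcontinua. The image of a non-constant path in a Hausdorff space contains an arc. For both facts see [En, Chapter 6].

We use the following results, numbered as in [BMRT].

**(P1)** Each $N_J$ is simple and locally moving on $J$, and every non-trivial normal subgroup of $G$ contains $N$ (Lemma 3.1.5, Proposition 3.2.1).

**(P2)** Every action in $\mathcal M$ is *proximal*: any compact interval can be mapped into any open interval. Its centralizer is trivial (Theorems 2.1.20 and 9.1.1, Propositions 3.1.4 and 8.1.15). A monotone equivariant map between minimal actions is a conjugacy (Remark 2.1.13).

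**(P3)** Suppose that in an irreducible action, some $N_{(-\infty,x)}$ and some $N_{(y,+\infty)}$ each have a fixed point. Then $N$ has a fixed point, or the action is semi-conjugate to the standard one (Proposition 4.1.1). The statement there uses the groups $N\cap G_J$. This makes no difference, since $N\cap G_J\subset N_{J'}$ when $\overline J\subset J'$.

**(P4)** Suppose that $G$ acts transitively on a countable totally ordered set, preserving the order. Suppose that some element is a *homothety*: it fixes one point, and its iterates push all others away from it to $\pm\infty$. Then the dynamical realization is minimal (Proposition 2.2.17). Consequently this element has exactly one fixed point on the line.

**(P5)** If $G$ is finitely generated, the space of irreducible actions retracts continuously onto the compact space of harmonic actions of [DKNP], preserving positive semi-conjugacy classes. In that space the classes are the orbits of a flow $\Phi$, and the faithful actions form an open set $\mathcal U\subset\mathcal M$. Under $(\mathcal F)$, the flow is proper on $\mathcal U$, and $\mathrm{Mod}(G)=\mathcal U/\Phi$ (Theorems 14.2.1 and 16.2.3, Corollary 16.2.6). In this case $\mathcal M\to\mathrm{Mod}(G)$ has continuous local sections, by the slice theorem [Pa].

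**Lemma 2.1.** *Let $J,J'$ be open intervals and $K\subset J$ a compact interval.*

1. *Every increasing embedding $K\to J$ is a uniform limit of restrictions of elements of $N_J$.*
2. *If $J\cap J'\ne\varnothing$, then $N_{J\cup J'}=\langle N_J,N_{J'}\rangle$.*
3. *If $g\in G_{\mathsf{frag}}$ and $g(K)\subset J$, then some element of $N_J$ agrees with $g$ on $K$.*

*Proof.* By (P1), $N_J$ acts minimally on increasing $n$-tuples in $J$, for each $n$. This gives (1). For (2), we may assume that the intervals are not nested. Then $N_{J'}$ maps any compact subset of $J\cup J'$ into $J$, so it conjugates any element of $N_{J\cup J'}$ into $N_J$.

For (3), suppose first that $g\in G_+$. Choose $c\in N$ with $c(\operatorname{supp}g)<K$. Then $[g,c]\in N$ agrees with $g$ on $K$. The same works for $G_-$, and hence for products. So in general some $n\in N_D$, with $D$ bounded, agrees with $g$ on $K$. Conjugate $n$ by an element that maps $D$ into $J$ and is the identity on the convex hull of $K\cup g(K)$. ∎

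## 3. Horseshoes

Horseshoes are a classical tool in one-dimensional dynamics [Na]. They are used in [BF] and [BMRT, Chapter 5] to restrict centralizers in class $C^1$. Here we use their stability under $C^0$ perturbations.

### 3.1. Cores and attractors

**Definition 3.1.** A *horseshoe* for an action is a triple $(a,b,W)$, where $a,b\in G$ and $W$ is a compact interval, such that $a.W<b.W$ and both images lie in the interior of $W$. Its *core* is $C=[\xi_a,\xi_b]$, where $\xi_a$ is the largest fixed point of $a$ in $W$ and $\xi_b$ is the smallest fixed point of $b$ in $W$. Its *contraction* is $h=ab$, and its *attractor* is $P=\bigcap_{n\ge0}h^n.W$.

A subgroup *has a horseshoe* if $a,b$ can be chosen in it. Since $h.W\subset C\subset\operatorname{int}W$, the attractor is determined by $h$ and $C$. The element $h$ preserves $P$, and moves every point of $W\setminus P$ towards $P$.

Being a horseshoe is an open condition on the action. So is $u.P<v.P$ for $u,v\in G$, because it holds exactly when $uh^n.W<vh^n.W$ for some $n$. The same applies to attractors of two different horseshoes.

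**Lemma 3.2.** *Let $(a,b,W)$ be a horseshoe.*

1. *If $(a,b,W')$ is a horseshoe and $W\cap W'\neq\varnothing$, the two have the same core and the same attractor.*
2. *If $c$ commutes with $a$ and $b$, then $c.W>W$, or $c.W<W$, or $c$ preserves $C$ and $P$. We say that $c$ has* sign *$+$, $-$, or $0$ on $W$, respectively. The sign is locally constant when the action and the endpoints of $W$ vary.*

*Proof.* Suppose that $\xi_a<\xi_a'$. Then $\max W<\xi'_a<\xi'_b$, and therefore $\max W\in[\min W',\xi_b')$. On this interval $b$ moves points to the right, which contradicts $b.W\subset W$. By symmetry $\xi_a=\xi'_a$, and likewise $\xi_b=\xi'_b$.

For (2), apply (1) to $W'=c.W$. The third case is equivalent to $c.\operatorname{int}W\cap\operatorname{int}W\ne\varnothing$, so all three cases are open. ∎

### 3.2. Local rigidity of the standard action

*Proof of Theorem D.* Let $S$ be a finite symmetric generating set. Choose a horseshoe $(a,b,W_0)$ of $N$ for the standard action. For $s\in S$, choose $n_s\in N$ with $s(W_0)\subset\operatorname{int}n_s(W_0)$. Take $x_0$ such that $(1-x_0,x_0-1)$ contains $W_0$ and the supports of $a$, $b$ and all $n_s$. Take $y_0>x_0$ larger than every $s(x_0)$, and $g\in G$ with $g(-x_0)>x_0$.

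Conjugating the subgroup in the hypothesis by means of Lemma 2.1(1), we find a finitely generated group $\Gamma$ with
$$N_{(x_0,y_0)}\subset\Gamma\subset G_{(x_0-1,+\infty)}.$$

Let $\varphi_0$ be positively semi-conjugate to the standard action, and let $W$ be the preimage of $W_0$ under the semi-conjugacy. The following hold for $\varphi_0$, and hence for every irreducible $\varphi$ close to it:

- $(a,b,W)$ is a horseshoe, $s.W\subset \operatorname{int} n_s.W$ for $s\in S$, and $g.W>W$;
- the generators of $\Gamma$ have sign $0$ on $W$.

Fix such a $\varphi$, and let $C$ be the core. Call $y\ge y_0$ *good* if $N_{(x_0,y)}$ preserves $C$. Thus $y_0$ is good.

Let $y$ be good and $s(y)>y$. Put $x'=\max\{x_0,s(x_0)\}<y$, and take $k\in N_{(x',s(y))}$. Then $k\in sN_{(x_0,y)}s^{-1}$, so $k$ preserves $s.C\subset n_s.W$. Since $k$ commutes with $n_s$, we get $k.W\cap W\ne\varnothing$. Hence $k$ preserves $C$, by Lemma 3.2. Lemma 2.1(2) now shows that $s(y)$ is good. As $S$ has no common fixed point, good points are unbounded, and $N_{(x_0,+\infty)}$ preserves $C$. Symmetrically, $N_{(-\infty,-x_0)}$ preserves $C$ when $\varphi$ is close enough to $\varphi_0$.

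No point of $W$ is fixed by $N$. The component of $\mathbb R\setminus\operatorname{Fix}\varphi(N)$ containing $W$ contains each $n_s.W$, and so each $s.W$. It is therefore $G$-invariant, and equals $\mathbb R$. By (P3), there is a monotone equivariant map $q\colon\mathbb R\to X$. The previous paragraph gives $q(C)\subset[-x_0,x_0]$, so $q(g.C)>q(C)$. Since $g.C>C$, the map $q$ is non-decreasing. ∎

### 3.3. Local transversals

Fix $\varphi\in\mathcal M$. By proximality it has a horseshoe $(a_0,b_0,U)$. Let $\mathcal V\subset\mathcal M$ be the open set of actions for which this triple is a horseshoe. For $\psi,\psi'\in\mathcal V$, write $\psi\approx\psi'$ if $\psi'=q\psi q^{-1}$ for some $q\in\mathrm{Homeo}_0(\mathbb R)$ with $q(U)\cap U\ne\varnothing$.

By Lemma 3.2, this last condition says that $q$ maps core to core. So $\approx$ is an equivalence relation. We call $\mathcal T=\mathcal V/\!\approx$ the *transversal*. The projection $\pi\colon\mathcal V\to\mathcal T$ is open, since conjugation by a fixed $q$ is a homeomorphism of $\mathcal M$.

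**Lemma 3.3.** *The space $\mathcal T$ is Hausdorff. Given $\psi_0\in\mathcal V$ and a non-degenerate compact interval $W$, there is an open neighborhood $\mathcal W$ of $\psi_0$ such that the following hold for $\psi,\psi'\in\mathcal W$.*

1. *If $\psi\approx\psi'$ through $q$, then $q(W)\cap W\neq\varnothing$.*
2. *If $\psi\not\approx\psi'$, then $\psi(g)(W)<W<\psi'(g)(W)$ for some $g\in G$.*

*For $W=U$ one can take $\mathcal W=\mathcal V$.*

*Proof.* We first prove (2) for $W=U$. Suppose that no such $g$ exists. Then $\psi(g)(U)<\psi(g')(U)$ implies $\min\psi'(g)(U)\le\max\psi'(g')(U)$. Hence
$$q(\xi)=\sup\{\min\psi'(g)(U):\psi(g)(U)<\xi\}$$
is finite. The map $q$ is non-decreasing and equivariant, so it is a conjugacy. We have $q(\min U)\le\max U$, and $q(\xi)\ge\min U$ for $\xi>\max U$. Thus $q(U)$ meets $U$, and $\psi\approx\psi'$.

If $P_0$ is the attractor of $(a_0,b_0,U)$, it follows that distinct classes are separated by the saturated open sets $\{g.P_0<P_0\}$ and $\{g.P_0>P_0\}$, for some $g$. So $\mathcal T$ is Hausdorff.

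For general $W$, choose $r,r'$ with $r.U\subset\operatorname{int}W$ and $r'.W\subset\operatorname{int}U$ for $\psi_0$. Let $\mathcal W$ be the set where these inclusions persist. In (1), the interval $q\psi(r)(U)=\psi'(r)q(U)$ meets $\psi'(r)(U)$, which gives the claim. In (2), use $r'^{-1}gr'$, with $g$ the element found for $U$. ∎

Suppose that $W$ is the interval of a horseshoe for $\psi_0$. By (1) and Lemma 3.2, near $\psi_0$ the conjugacies realizing $\approx$ map attractor to attractor. So, for small $\mathcal W$, *the relative positions of translates of attractors depend only on $\pi(\psi)$, and strict inequalities between them define open subsets of $\pi(\mathcal W)$.*

### 3.4. Commuting horseshoes do not cross

**Lemma 3.4.** *Consider a continuous family of actions with horseshoes $(a,b,W)$ and $(a',b',W')$ whose endpoints vary continuously. Assume that $a,b$ commute with $a',b'$. Suppose that $P<P'$ at one parameter and $P>P'$ at another. Then these parameters are separated by a clopen set defined in terms of the relative positions of $P$, $P'$, $h.P'$ and $h'.P$.*

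*Proof.* Let $\sigma$ be the sign of $h$ on $W'$, and $\sigma'$ the sign of $h'$ on $W$. They are locally constant and can be read on the attractors, so we may assume that they are constant. It suffices to show that one of the open sets $\{P<P'\}$ and $\{P>P'\}$ is closed.

If $\sigma=+$, then $h$ moves every point of $W'$ to the right. So $W'$ is disjoint from $[\max P,\max W]$. Therefore $P<P'$ is equivalent to the closed condition $\max W\le\min W'$. The cases $\sigma=-$ and $\sigma'=\pm$ are symmetric.

Let $\sigma=\sigma'=0$, and suppose that $P<P'$. The point $\max P$ is fixed by $h'$ and is not in $P'$, so it lies to the left of $W'$. The point $\min C'$ is then a fixed point of $h$ to the right of $P$, so it lies to the right of $W$. Hence $W<h'.W'$. Thus $P<P'$ is equivalent to the closed condition $\max W\le\min h'.W'$. ∎

**Proposition 3.5.** *If $G_c$ has a horseshoe for $\psi_0\in\mathcal V$, then $\pi(\psi_0)$ has a totally disconnected neighborhood in $\mathcal T$.*

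*Proof.* Conjugating the horseshoe, we get two horseshoes $(a_i,b_i,W_i)$ with $a_i,b_i\in G_{J_i}$ and $J_1<J_2$. By proximality, a further simultaneous conjugation gives $W_1\cup W_2\subset U$. Let $P_i$ be their attractors, and take $\mathcal W$ small enough for the observation after Lemma 3.3.

Let $\psi\not\approx\psi'$ be in $\mathcal W$, and take $g$ with $\psi(g)(U)<U<\psi'(g)(U)$. If $g(J_1)$ meets $J_2$, then $g(J_2)>J_1$. So $g(J_i)\cap J_j=\varnothing$ for some $i,j$. Lemma 3.4 applies to $(ga_ig^{-1},gb_ig^{-1},g.W_i)$ and $(a_j,b_j,W_j)$, because $g.P_i<P_j$ for $\psi$ and $g.P_i>P_j$ for $\psi'$. It gives a clopen subset of $\pi(\mathcal W)$ separating $\pi(\psi)$ from $\pi(\psi')$. ∎

## 4. Actions without compactly supported horseshoes

By Proposition 3.5, $G_c$ has no horseshoe at any point of a non-degenerate continuum in $\mathcal T$. We now study such actions.

A linked pair of successive fixed points gives elements $u,v$ mapping a compact interval to disjoint subintervals [BMRT, Remark 5.1.3]. Then $uv$ and $vu$ form a horseshoe. So actions without horseshoes are Conradian, and the classical theory gives the following [BMRT, Theorem 5.1.1], [Na, §2.2].

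**(C)** *Let $\Gamma$ be a finitely generated group acting without horseshoes, and let $I$ be a component of $\mathbb R\setminus\operatorname{Fix}(\Gamma)$. The elements with a fixed point in $I$ form a subgroup containing $[\Gamma,\Gamma]$, and this subgroup has a fixed point in $I$.*

### 4.1. Stabilizers

For an action of $G$ and a compact interval $Q$, possibly a point, put
$$O(Q)=\bigcup\{\operatorname{supp}(n): n\in G_c,\ n.Q\cap Q\ne\varnothing\}\subset X.$$
This set increases with $Q$ and exhausts $X$ as $Q$ grows. It satisfies $O(g.Q)=g(O(Q))$.

**Lemma 4.1.** *Assume that $G_c$ has no horseshoe. Then $O(Q)$ is an open interval or is empty. There is a point $\eta\in Q$ with $O(Q)=O(\eta)$, and $N_{O(Q)}$ fixes $\eta$.*

*Proof.* We use the following consequence of (C).

$(*)$ If $\Delta\subset G_c$ is generated by elements fixing $\eta$ and by finitely many elements of $[\Delta,\Delta]$, then $\Delta$ fixes $\eta$.

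Indeed, finitely many generators suffice to write those finitely many elements as products of commutators. So we may assume that $\Delta$ is finitely generated. If it moved $\eta$, then by (C) all its generators would have a common fixed point in the component containing $\eta$, which is absurd.

**Claim 1.** *If $J\Subset D$ are open intervals, there are $c,d\in N_D$ whose common fixed points are all fixed by $N_J$.*

We use a displacement trick in the spirit of [BIP]. Choose $c\in N_D$ with $c(\overline J)>\overline J$. Choose $d\in N_D$, trivial on $J$, with $dc(J)>\operatorname{supp}(c)$. For $u\in G_J$, put
$$u_0=u,\qquad u_1=cuc^{-1},\qquad u_2=du_1d^{-1},\qquad u_{ij}=u_iu_j^{-1}.$$
Then $du_{01}d^{-1}=u_{02}$, $cu_{02}c^{-1}=u_{12}$ and $u_{01}u_{12}=u_{02}$. So $u_{01}$ lies in the commutator subgroup of $\langle c,d,u_{01}\rangle$. By $(*)$, common fixed points of $c,d$ are fixed by $u_{01}$ and $u_{02}$. The claim follows, since $[u,v]=[u_{01},v_{02}]$ for $u,v\in G_J$.

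**Claim 2.** *If $n\in G_c$ fixes $\eta$ and $D$ is a component of $\operatorname{supp}(n)$, then $N_D$ fixes $\eta$.*

Choose $J\Subset D$ with $n(J)\cap J\ne\varnothing$, so that $N_D\subset\langle n,N_J\rangle$ by Lemma 2.1(2). Take $c,d$ from Claim 1, and let $\Gamma=\langle n,c,d\rangle$. Every fixed point of $\Gamma$ is fixed by $N_D$. Suppose that $\eta$ lies in a component $I$ of $\mathbb R\setminus\operatorname{Fix}(\Gamma)$. Then $N_D$ preserves $I$. As $N_D$ is perfect, there is a finitely generated $\Gamma'$ with $\Gamma\subset\Gamma'\subset\langle n,N_D\rangle$ and $c,d\in[\Gamma',\Gamma']$. By (C) for $\Gamma'$, the elements $n,c,d$ have a common fixed point in $I$, a contradiction.

**Claim 3.** *If $N_{J}$ and $N_{J'}$ fix $\eta$, so does $N_D$, where $D$ is the convex hull of $J\cup J'$.*

By Lemma 2.1(2), we may assume that $J<J'$. Choose $c\in N_D$ with $c(J)\cap J'\ne\varnothing$. Then $N_D=\langle N_J,N_{J'},c\rangle$. This group is perfect, so $(*)$ applies.

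Claims 2 and 3 prove the lemma when $Q$ is a point. In general, let $n\in G_c$ and $\xi,n.\xi\in Q$. Let $D$ be a component of $\operatorname{supp}(n)$, and take $k\in N_D$. We show that $k$ has a fixed point in $Q$.

If $n.\xi=\xi$, this is Claim 2. Otherwise $N_D$ preserves the component $I$ of $\mathbb R\setminus\operatorname{Fix}(n)$ containing $\xi$, again by Claim 2. Take a finitely generated $\Gamma\subset\langle n,N_D\rangle$ with $n\in\Gamma$ and $k\in[\Gamma,\Gamma]$. By (C), the fixed set of $[\Gamma,\Gamma]$ in $I$ is non-empty. It is $n$-invariant, so it meets the interval between $\xi$ and $n.\xi$.

By (C), finitely many elements of $G_c$ that each have a fixed point in $Q$ have a common one there. By compactness, some $\eta\in Q$ is fixed by all the groups $N_D$ above. Thus $O(Q)=O(\eta)$. ∎

Suppose that the action is also faithful and minimal. Then $N$ has no fixed point, so $O(Q)\ne X$. By proximality, $O(Q)\ne\varnothing$ when $Q$ is non-degenerate. By monotonicity, the intervals $O(Q)$ are either all bounded above or all bounded below.

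### 4.2. Continua in the transversal

**Lemma 4.2 (Key lemma).** *Suppose that $\mathcal T$ contains a non-degenerate continuum. After possibly reversing the orientation of $X$, there are:*

- *a continuum $Y\subset\mathcal T$ with two marked points $\psi^-$ and $\psi^+$;*
- *a horseshoe along $Y$, with contraction $h$ and attractor $P$;*
- *a point $y\in X$ with $h(y)<y$, for which we write $y_j=h^j(y)$, $z=\lim_{j\to+\infty}y_j\ge-\infty$ and $E=(z,y)$;*
- *an open interval $J\supset E$, and elements $e\in N_{(y_{-1},y_{-2})}$ and $g\in G$;*

*with the following properties.*

1. *Each condition $u.P<v.P$ defines an open subset of $Y$.*
2. *At every point of $Y$, the group $G_c$ has no horseshoe, and $O(P)\subset(-\infty,z)$.*
3. *At every point of $Y$, we have $e^{-1}.P<k.P<e.P$ for all $k\in N_J$.*
4. *Every $u\in\Sigma:=N_JgN_J$ satisfies $u.P<P$ at $\psi^-$, and $u.P>P$ at $\psi^+$.*
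5. *For a compact interval $K\subset E$, every increasing embedding $K\to E$ is a uniform limit of restrictions of elements of $\Sigma$. If $G$ is fragmentable, some element of $\Sigma$ is the identity on $K$.*

*If $\mathcal T$ contains an arc, then $Y$ can be taken to be an arc from $\psi^-$ to $\psi^+$.*

Points of $Y$ are always represented by actions in the open set $\mathcal W$ constructed in the proof.

*Proof.* Let $\psi_0$ represent a point of the given continuum, and write $O_0$ for its map $O$. We may assume that all $O_0(Q)$ are bounded above.

We first make some choices for $\psi_0$. Choose $W\supset U$ such that $J=O_0(W)$ contains the closure of $O_0(U)$. Choose a horseshoe $(a,b,W)$ with $a.W\cup b.W\subset\operatorname{int}U$, and put $y=\sup J$. Since $h(J)\subset O_0(U)$, we have $h(y)<y$ and $J\supset E$.

Choose a non-trivial $n_0\in G_c$ with $n_0.\operatorname{int}U\cap\operatorname{int}U\neq\varnothing$. For each of the one or two components $D$ of $J\setminus\overline{O_0(U)}$, choose a non-trivial $n_D\in N_D$. Then $n_D.U\cap U=\varnothing$.

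Choose a non-trivial $e_1\in N_{(y_{-1},y_{-2})}$. Its support is disjoint from $J$, so we may assume that $e_1.W>W$. Put $e=e_1^2$. The group $N_J$ fixes some $\eta\in W$ and commutes with $e_1$, so it fixes $e_1^{\pm1}.\eta$. This gives (3) at $\psi_0$. Let $W'$ be a compact interval containing $e^{\pm1}.W$ in its interior.

Let $\mathcal W$ be an open neighborhood of $\psi_0$ in which the above conditions on $a,b,n_0,n_D,W'$ persist, and on which Lemma 3.3 holds for $W$ and $W'$. Let $Y\subset\pi(\mathcal W)$ be a non-degenerate subcontinuum, or subarc, containing $\pi(\psi_0)$. Let $\psi^\pm$ be distinct points of $Y$, or its endpoints. Then (1) holds.

At any point of $Y$, the group $G_c$ has no horseshoe. The interval $O(U)$ contains $\operatorname{supp}(n_0)\subset O_0(U)$. It does not contain any of the components $D$, since $n_D$ has no fixed point in $U$. Hence
$$O(U)\subset J.\tag{4.1}$$
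So $O(P)$ is an $h$-invariant open subset of $(-\infty,y)$. This gives (2).

By (2), $k.P$ and $e^{\pm1}.P$ are disjoint at every point of $Y$, for all $k\in N_J$. So (3) propagates from $\psi_0$ by connectedness. In particular $k.P\subset W'$, and Lemma 3.3(2) for $W'$ provides $g$ satisfying (4).

By connectedness, $g.P$ meets $P$ at some point of $Y$. There $g.U\cap U$ is non-degenerate, so (4.1) gives $g(J)\cap J\ne\varnothing$. Given $K$, choose $k\in N_J$ with $gk(K)\subset J$. Then (5) follows from parts (1) and (3) of Lemma 2.1. ∎

We will use the following observation. Suppose that at some point of $Y$, elements $s_1,\dots,s_\ell$ satisfy $s_j.P\cap P\neq\varnothing$. Put $w_j=s_1\cdots s_j$, with $w_0=1$. Then $Q=\bigcup_{j=0}^\ell w_j.P$ is an interval containing $P$ and $w_\ell.P$, and Lemma 4.1 gives
$$O(Q)\subset\bigcup_{j=0}^\ell w_j\big((-\infty,z)\big).\tag{4.2}$$

### 4.3. Proof of Theorem B

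Suppose that some transversal contains a non-degenerate continuum, and keep the notation of Lemma 4.2. By (1) and (4), for each $u\in\Sigma$ there is a point of $Y$ where $u.P\cap P\neq\varnothing$.

**Claim 1.** *The images of $g$ and $h$ freely generate a subgroup of $G/G_c$.*

We adapt the usual argument that rich permutation groups satisfy no law; compare [Ab]. Let $E_0$ be the component of $\operatorname{supp}(h)$ containing $E$. There is $\theta\in\mathrm{Homeo}_0(E_0)$ such that $\theta$ and $h|_{E_0}$ generate a free group of rank two. Indeed, lift a free pair of circle homeomorphisms so that one lift moves every point to the left. That lift is conjugate to $h|_{E_0}$.

Let $w$ be a non-trivial reduced word, and take $x$ with $w(\theta,h)(x)\ne x$. Conjugating by a power of $h$, we may assume that the successive images of $x$ under the letters of $w$ lie in the interior of a compact interval $K$ with $K\cup\theta(K)\subset E$. Take $u\in\Sigma$ close enough to $\theta$ on $K$. Then $n=w(u,h)=s_1\cdots s_\ell$ moves $x$, and all points $s_{j+1}\cdots s_\ell(x)$ lie in $E$.

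If $w(g,h)\in G_c$, then $n\in G_c$. At a point of $Y$ where $u.P$ meets $P$, the interval $Q$ of (4.2) satisfies $n.Q\cap Q\neq\varnothing$. So $n(x)\in\operatorname{supp}(n)\subset O(Q)$. By (4.2), $s_{j+1}\cdots s_\ell(x)<z$ for some $j$, a contradiction.

**Claim 2.** *The group $N$ is bi-orderable.*

Fix an open interval $D\Subset E$. By (5), choose $u\in\Sigma$ with $u((-\infty,z))<D$. By (2), every non-trivial $n\in N_D$ moves each of $P$ and $u.P$ off itself, at every point of $Y$. So the sets
$$\Pi=\{n\in N_D:n.P>P\},\qquad \Pi'=\{n\in N_D:nu.P>u.P\}$$
do not depend on the point of $Y$, and they are positive cones of left orders. For $k\in N_D$, the intervals $k.P$ and $u.P$ meet at some point of $Y$. Hence $k\Pi k^{-1}=\Pi'$ for all $k\in N_D$, and $N_D$ is bi-orderable. Every finitely generated subgroup of $N$ is conjugate into $N_D$, and bi-orderability is a local property. This proves the claim.

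Under either hypothesis of Theorem B, it follows that $\pi$ is constant on every continuum in $\mathcal V$. This proves the first two assertions.

Under $(\mathcal F)$, a non-degenerate continuum in $\mathrm{Mod}(G)$ would have a small non-degenerate subcontinuum lifting to some $\mathcal V$, by (P5). So there is none. Being locally compact and Hausdorff, $\mathrm{Mod}(G)$ is totally disconnected. ∎

### 4.4. Proof of Theorem A

Assume first that $G$ is fragmentable. It suffices to show that no transversal contains an arc, for then the conjugacy class is locally constant along every path. Suppose that one does. Apply Lemma 4.2, and identify $Y$ with $[0,1]$ so that $\psi^-=0$. We will find an element $\gamma$ such that $\gamma.P$ oscillates infinitely often along $Y$.

Put $c=h^3eh^{-3}\in N_{(y_2,y_1)}$. Choose $k\in N_{(y_5,y_3)}$ whose support has a component $(p,p')$ with $p<h(p')$. This component crosses its image under $h$, so $k$ does not commute with $hkh^{-1}$. Define $k_i=c^i$ for even $i\geq0$, and $k_i=kc^i$ for odd $i$.

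Conjugating (3) by $h^3$ gives $c^{-1}.P<k.P<c.P$. Since $k$ and $c$ commute, we get
$$k_0.P<k_1.P<k_2.P<\cdots\quad\text{at every point of }Y.\tag{4.3}$$

Choose $y'<y$ with $h(y')>\operatorname{supp}(c)$. By (5), we may replace $g$ with an element of $\Sigma$ that is the identity on $[y_6,y']$. Then $g$ and $hgh^{-1}$ are the identity on $[y_6,h(y')]$, which contains the supports of all $k_i$ and $hk_ih^{-1}$.

Write $w(u)=[u,huh^{-1}]$. Put $\gamma=w(g)$ and $n=w(k^{-1})\ne1$. The supports of $c$ and $hch^{-1}$ are disjoint from each other and from those of $k$ and $hkh^{-1}$. Therefore
$$w(k_i^{-1}g)=\begin{cases}\gamma& i\text{ even},\\ n\gamma& i\text{ odd}.\end{cases}$$

Let $t_i$ be the first time at which $g.P<k_i.P$ fails. It exists by (1) and (4), and at that time $g.P$ meets $k_i.P$. By (4.3), the sequence $(t_i)$ is non-decreasing. Let $t_\infty$ be its limit.

At time $t_i$, apply (4.2) to the four factors of the commutator $w(k_i^{-1}g)$. Each of them fixes $y_6$. We obtain an interval $Q_i$ containing $P$ and $w(k_i^{-1}g).P$, with $O(Q_i)\subset(-\infty,y_6)$.

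Let $D\subset(y_6,y_3)$ be a component of $\operatorname{supp}(n)$, and fix a non-trivial $m\in N_D$. By (2) and connectedness, we may assume that $m.P>P$ throughout $Y$. Then $m.Q_i>Q_i$ at time $t_i$.

If $i$ is even, it follows that $m^{-1}.P<\gamma.P<m.P$ at time $t_i$.

If $i$ is odd, let $I$ be the component of $\mathbb R\setminus\operatorname{Fix}(m)$ containing $Q_i$. It contains $n\gamma.P$ and all the intervals $m^j.P$. Suppose that some $\eta\in\gamma.P$ lies in $I$. Then the interval $R$ between $\eta$ and $n.\eta$ lies in $I$. But $D\subset O(R)$, so $m$ fixes a point of $R$ by Lemma 4.1, which is absurd. Hence $\gamma.P>m^3.P$ or $\gamma.P<m^{-3}.P$ at time $t_i$.

Assume that the first alternative occurs infinitely often; the other case is symmetric. By (1), neither $\gamma.P>m.P$ nor $\gamma.P<m^3.P$ holds at time $t_\infty$. So $\gamma.P$ contains both $\max m.P$ and $\max m^2.P$. This gives
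$$\operatorname{supp}(m)\subset O(\gamma.P)=\gamma(O(P))\subset(-\infty,y_6),$$
a contradiction. The fragmentable case is proved.

Now assume that $G_{\mathsf{frag}}$ is finitely generated. In any action in $\mathcal M$ it has a minimal invariant set. Being normal and not cyclic, it then acts minimally [BMRT, Lemma 8.3.6]. It is also locally moving and fragmentable. So two actions $\varphi,\psi$ on a path in $\mathcal M$ agree on $G_{\mathsf{frag}}$ after a positive conjugacy. For $u\in G$, the homeomorphism $\psi(u)^{-1}\varphi(u)$ then centralizes this restricted action. It is trivial by (P2), so $\varphi=\psi$.

The statement on $\mathrm{Mod}(G)$ follows from the local sections in (P5). ∎

## 5. A moduli space containing a continuum

In this section we prove Theorem C. The actions are obtained by interleaving the cosets of $G_+$ in all possible ways.

### 5.1. The group

Let $\widetilde T$ be the group of dyadic piecewise linear homeomorphisms of $\mathbb R$ commuting with $x\mapsto x+1$. Lifting a free pair in Thompson's group $T$, choose a free pair $\tilde s,\tilde t\in\widetilde T$ with $\tilde s(x)>x$ for all $x$.

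Let $G$ be the group of dyadic piecewise linear homeomorphisms of $\mathbb R$, with discrete sets of breakpoints, that agree with an integer translation near $-\infty$ and with an element of $\langle\tilde s,\tilde t\rangle$ near $+\infty$. It is locally moving. Choose $s,t\in G$ with the germs of $\tilde s,\tilde t$ at $+\infty$, such that $s(x)>x$ for all $x$. Then $G=A\rtimes\Gamma$, where $A=G_+$ and $\Gamma=\langle s,t\rangle$ is free.

The group $G_{(-\infty,0)}$ is isomorphic to $F$, and its conjugates under powers of $s$ exhaust $A$. So $G$ is finitely generated. In the same way, $G_{(0,+\infty)}$ is generated by $G_{(0,1)}\cong F$ and two elements with the germs of $\tilde s,\tilde t$, the first having no fixed point in $(0,+\infty)$. Hence $(\mathcal F)$ holds.

As in [BS], order $A$ by declaring $a>1$ if $a(x)>x$ immediately to the left of $\sup\operatorname{supp}(a)$. This order is dense and invariant under conjugation by $G$. For $a>1$, the sequence $s^nas^{-n}$ is cofinal in $A$.

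### 5.2. A continuum of preorders

Consider the Cayley tree of $\Gamma$, with edges $\{v,sv\}$ and $\{v,tv\}$. For a subtree $T$ containing $T_0=\{1,s,t\}$, let $Z_T$ be the set of total preorders $\preceq$ on $AT$ with the following properties. We write $\equiv$ for the associated equivalence.

- **(A1)** The preorder is invariant under left multiplication by $A$, and $g\prec ag$ for $a>1$.
- **(A2)** If $g\prec g'$, then $ag\prec g'$ for some $a>1$.
- **(A3)** For $r\in\{s,t\}$, we have $g\preceq g'\iff rg\preceq rg'$ whenever these four elements lie in $AT$.
- **(A4)** We have $s\equiv1$ and $a_0^{-1}\preceq t\preceq a_0$, where $a_0>1$ is fixed once and for all.

Give $Z_T$ the topology generated by the sets $\{g\prec g'\}$.

**Lemma 5.1.** *The space $Z_T$ is compact and Hausdorff.*

*Proof.* The preorders satisfying (A1), (A3) and (A4) form a closed subset of $\{0,1\}^{AT\times AT}$. Given one of them, set $g\preceq^*g'$ if $g\preceq ag'$ for all $a>1$. Since the order on $A$ is dense and conjugation invariant, $\preceq^*$ belongs to $Z_T$. It equals $\preceq$ when (A2) holds. We have $g\prec^*g'$ exactly when $ag\prec g'$ for some $a>1$, so this surjection onto $Z_T$ is continuous. Thus $Z_T$ is compact.

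If $g\prec_1g'$ and $g'\preceq_2g$, then $ag\prec_1g'$ and $g'\prec_2ag$ for some $a>1$. So $Z_T$ is Hausdorff. ∎

**Lemma 5.2.** *The space $Z_\Gamma$ is a non-degenerate continuum.*

*Proof.* We first describe how to add one coset. Take a preorder satisfying (A1) and (A2) on a finite union of cosets, each unbounded in both directions. Its classes form a countable dense order without endpoints. Let $L\cong\mathbb R$ be its Dedekind completion, on which $A$ acts.

Given a new coset $Av'$ and $p\in L$, place $av'$ at $a.p$, and order $Av'$ internally by (A1). This is consistent, because $a\mapsto a.p$ is non-decreasing, and is increasing when $p$ is an old class. The extension satisfies (A1), and it satisfies (A2) because old classes are dense in $L$. It depends continuously on $p$, and all cosets remain unbounded.

Conversely, consider an extension satisfying (A1) and (A2) in which $v'$ lies between two old elements. By (A2), it is the one obtained from $p=\sup\{g\text{ old}:g\preceq v'\}$.

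The preorder on $A\{1,s\}$ is determined by $s\equiv1$, and (A3) is automatic on $AT_0$. So adding $At$ shows that $Z_{T_0}$ is the arc $[a_0^{-1},a_0]\subset L$.

Now let $T$ be finite, and assume inductively that all cosets are unbounded for preorders in $Z_T$. Let $T'=T\cup\{rv\}$, with $v\in T$, $r\in\{s^{\pm1},t^{\pm1}\}$ and $rv\notin T$. The set $B=A(T\cap r^{-1}T)$ is non-empty, since $T\supset T_0$. As $v$ is the only neighbor of $rv$ in $T$, the new conditions in (A3) say exactly that $rg$ compares with $rv$ as $g$ compares with $v$, for all $g\in B$. In particular $rv$ must lie between two old elements.

If $g\equiv v$ for some $g\in B$, these conditions determine the position $p=rg$. Otherwise, the set $\{rg:g\in B,\ g\prec v\}$ lies below $\{rg:g\in B,\ g\succ v\}$. Both are non-empty. By (A2), the first has no maximum and the second has no minimum. The allowed positions form the closed interval between the supremum of the first and the infimum of the second.

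Hence the restriction $Z_{T'}\to Z_T$ is a continuous surjection of compact Hausdorff spaces with connected fibers. By induction all these spaces are connected. Their inverse limit $Z_\Gamma$ is a continuum, and it surjects onto $Z_{T_0}$. ∎

*Proof of Theorem C.* Each point of $Z_\Gamma$ is a left-invariant preorder on $G$ in which $A$ is unbounded in both directions. If $g\succ1$, then $g\succ a$ for some $a>1$, and so $s^ng\succ s^na\equiv s^nas^{-n}$. The case $g\prec1$ is symmetric. Thus $s$ is a homothety of $G/\!\equiv$.

By (P4), the dynamical realization is minimal. It is faithful by (P1), since $N$ acts non-trivially. The preorder is recovered from the orbit of the unique fixed point of $s$. So we obtain an injection $Z_\Gamma\to\mathrm{Mod}(G)$.

If $\preceq_n$ converges to $\preceq$ in $Z_\Gamma$, then every $g\succ1$ eventually satisfies $g\succ_n1$. By [BMRT, Lemma 14.3.15 and Theorem 14.3.16], this implies convergence of the harmonic representatives. So the injection is continuous. ∎

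## 6. Locally rigid laminar actions of Thompson's group $F$

Here $X=(0,1)$. Since $F/F_c\cong\mathbb Z^2$, Theorem B shows that $\mathrm{Mod}(F)$ is totally disconnected. It remains to construct isolated points. Our actions are variants of those obtained from Cantor sets in [BMRT, §13.4.2].

We use the following facts [BMRT, Theorem 13.1.1, Propositions 13.1.3 and 16.3.4]. Each action in $\mathcal M$ that is not conjugate to the standard one is positively or negatively horograded by it. An element $f$ with $f(x)>x$ on $X$ acts as an expanding homothety in the first case, and as a contracting one in the second. The positively horograded actions form an open set $\mathcal M_+$. In such an action, the fixed points of each $F_{(0,x)}$ accumulate at both $\pm\infty$, and every element with non-trivial slope at $1$ has a compact fixed set.

### 6.1. The construction

For a binary word $v$, let $[v]$ be the corresponding closed dyadic interval. Fix $m\geq2$, and call *code word* any finite concatenation of the words $0^m$ and $1$. Let $K=K_m\subset[0,1]$ be the Cantor set of points having an expansion that is an infinite concatenation of them. Its gaps are the images of $(2^{-m},1/2)$ under the affine maps $[0,1]\to[v]$, for code words $v$. We record two properties.

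**(K1)** If $v$ ends in $1$ and $K$ meets the interior of $[v]$, then $v$ is a code word. For a code word $v$, the set $K\cap[v]$ is the affine copy of $K$.

**(K2)** No dyadic point is accumulated by $K$ from both sides.

The first is immediate. For the second, if $w10^\infty=w01^\infty$ were such a point, both $w$ and $w0$ would be code words, by (K1). This is impossible, since the final run of zeros of a code word has length divisible by $m$.

Let $H$ be the stabilizer of $K$ in $F$. Order-preserving prefix replacements of code words, extended affinely to the gaps, form a subgroup $H_0\subset H$ isomorphic to $F$. It acts transitively on the gaps, and contains an element $f$ with $f(x)>x$ on $X$.

**Lemma 6.1.** *The group $H$ is finitely generated. Every $g\in F\setminus H$ can be written as $g=kh$, where $h\in H$, $k\in F_{(0,d)}$ and $k(c)\neq c$, for some gap $(c,d)$ of $K$.*

*Proof.* Let $h\in H$. For long code words $u$, it maps $[u]$ affinely onto some $[v]$, and hence $[u1]$ onto $[v1]$. By (K1), $v$ is a code word. So $h$ agrees on $K$ with an element of $H_0$. An element fixing $K$ pointwise is supported in finitely many gaps. Hence $H$ is generated by $H_0$ and $F_{(2^{-m},1/2)}$.

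Let $g\notin H$, and let $d$ be the least point of $K$ such that $K$ and $g(K)$ agree on $[d,1]$. These sets agree near $1$, so $0<d<1$. Put $d'=g^{-1}(d)$.

Suppose that $K$ accumulates from the left on both $d$ and $d'$. Use their expansions with infinitely many digits $1$. Then $g$ maps $[v']$ affinely onto $[v]$, for suitable prefixes $v'$ of $d'$ and $v$ of $d$, both ending in $1$. By (K1), $K$ and $g(K)$ agree on $[v]$, contradicting the minimality of $d$.

So one of $d,d'$ is the right endpoint of a gap. Both are then dyadic and accumulated from the right. By (K2), they are right endpoints of gaps $(c,d)$ and $(c',d')$. Minimality of $d$ gives $g(c')\ne c$.

Let $h$ agree with $g$ on $[d',1]$, and on $[0,d']$ with an element of $H_0$ mapping $(c',d')$ to $(c,d)$. Then $h\in H$, and $k=gh^{-1}$ has the required properties. ∎

By Lemma 6.1, the symmetric difference of two distinct sets in the orbit $F\cdot K$ has a largest point. Order the orbit by declaring the set containing this point to be the larger one. This order is $F$-invariant, and in the notation of the lemma,
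$$g(K)>K\iff k(c)>c.\tag{6.1}$$
The element $f$ is a homothety fixing $K$. By (P4) and (P1), the dynamical realization $\varphi_m$ is minimal and faithful. It belongs to $\mathcal M_+$, and $\varphi_m(H)$ has a fixed point.

**Lemma 6.2.** *The actions $\varphi_m$, $m\ge2$, are pairwise non-conjugate.*

*Proof.* Let $B_x$ be the set of elements of $F\cdot K$ that agree with $K$ on $[x,1]$. These convex sets exhaust the orbit as $x\to1$. Given $\eta\in\mathbb R$, choose $x$ such that $\eta$ is interior to the convex hull of the image of $B_x$.

Let $J\subset(x,1)$ be an open interval. If $J\cap K=\varnothing$, then $F_J$ fixes $B_x$ pointwise, and so it fixes $\eta$. Otherwise, some $k\in F_J$ satisfies $k.B_x\cap B_x=\varnothing$, and so moves $\eta$. Thus the conjugacy class of $\varphi_m$ determines the germ of $K_m$ at $1$, which determines $m$. ∎

### 6.2. Local rigidity

From now on, $(c,d)=(2^{-m},1/2)$.

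**Lemma 6.3.** *Let $\psi\in\mathcal M_+$, and suppose that $\psi(H)$ fixes a point $\xi$. Then $\psi$ is conjugate to $\varphi_m$, possibly reversing the orientation. Moreover, $\xi$ lies in an $F_{(0,d)}$-invariant open interval $I$ admitting a monotone equivariant map $q\colon I\to(0,d)$ with $q(\xi)=c$.*

*Proof.* The group $F_{(0,d)}$ does not fix $\xi$. Otherwise, conjugating by powers of $f$, the normal subgroup $F_+$ would fix $\xi$ and so act trivially. Let $I$ be the component of $\mathbb R\setminus\operatorname{Fix}\psi(F_{(0,d)})$ containing $\xi$. It is bounded.

We apply (P3) to the action of $F_{(0,d)}$ on $I$. The subgroup $F_{(c,d)}$ fixes $\xi$. The subgroup $F_{(0,f^{-1}(d))}$ fixes the endpoints of $f^{-1}.I$, which lie in $I$.

The group $H\cap F_{(0,d)}$ contains $F_{(c,d)}$ and the affine copy of $H$ on $[0,c]$. So its image in the abelianization of $F_{(0,d)}$ has finite index. If the commutator subgroup of $F_{(0,d)}$ had fixed points in $I$, the nearest one to $\xi$ on a given side would be fixed by a subgroup of finite index. It would then be fixed by $F_{(0,d)}$, which is impossible.

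So (P3) provides $q$. The only point of $(0,d)$ fixed by $H\cap F_{(0,d)}$ is $c$, so $q(\xi)=c$. Reversing the orientation of $\psi$ if needed, assume that $q$ is non-decreasing.

For $k\in F_{(0,d)}$ with $k(c)\ne c$, the numbers $k.\xi-\xi$ and $k(c)-c$ then have the same sign. Conjugating by $H_0$, the same holds for every gap. By Lemma 6.1 and (6.1), the map $g(K)\mapsto g.\xi$ is an equivariant order isomorphism onto the orbit of $\xi$. Both actions are minimal, so they are conjugate. ∎

*Proof of Theorem E.* Apply Lemma 6.3 to $\varphi_m$. Choose a horseshoe $(a,b,W_0)$ for the standard action of $F_{(0,d)}$, with $c\in W_0$. Then $(a,b,W)$ is a horseshoe for $\varphi_m$, where $W=q^{-1}(W_0)$ contains $\xi$.

The group $H_1=H\cap F_{(d,1)}$ is the affine copy of $H$ on $[1/2,1]$, so it is finitely generated. It commutes with $a,b$ and fixes $\xi$. So its generators have sign $0$ on $W$. By Lemma 3.2, $\psi(H_1)$ has a fixed point for every $\psi\in\mathcal M_+$ close enough to $\varphi_m$.

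For such a $\psi$, the fixed set of $H_1$ is compact, because $H_1$ contains an element with non-trivial slope at $1$. The groups $f^{-n}H_1f^n$ increase to $H\cap F_-$. Therefore $H\cap F_-$ has a non-empty compact fixed set. This subgroup is normal in $H$, so $H$ fixes the largest point of that set. By Lemma 6.3, $\psi$ is positively conjugate to $\varphi_m$ or to its reverse.

The projection $\mathcal M\to\mathrm{Mod}(F)$ is open, so the class of $\varphi_m$ has a neighborhood with at most two points. As $\mathrm{Mod}(F)$ is Hausdorff, this class is isolated. By (P5), $\varphi_m$ is locally rigid. Lemma 6.2 completes the proof. ∎

We leave two problems open.

**Question 6.4.** Does the first assertion of Theorem A hold for every locally moving group?

By Theorems A and B, in a counterexample $G_{\mathsf{frag}}$ would be proper and not finitely generated, $G/G_c$ would contain a non-abelian free group, and $[G_c,G_c]$ would be bi-orderable.

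**Question 6.5.** What is the homeomorphism type of $\mathrm{Mod}(F)$? In particular, what is its Cantor–Bendixson rank?
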